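\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amsfonts,booktabs,cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newcommand{\ff}{{\mathbb F}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{The Weight Hierarchy of Two-Point Codes\\ on Hermitian Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The weight hierarchy of one-point Hermitian codes was found by Barbero and Munuera.
For two-point codes, Homma and Kim obtained the minimum distance and the second generalized Hamming weight.
We determine all generalized Hamming weights of all two-point Hermitian codes over $\ff_{q^2}$, for every prime power $q$.
The hierarchies of a code and of its dual are read from one explicit list of at most $5(q-1)$ pairs of integers.
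The lower bounds come from a comparison of the orders of vanishing at the two points, and they are attained by supports built from lines and conics.
\end{abstract}

\section{Introduction}
\IEEEPARstart{C}{odes} on the Hermitian curve $y^q+y=x^{q+1}$ over $\ff_{q^2}$ are among the few algebraic geometry codes for which exact parameters are within reach.
The parameters studied here are the generalized Hamming weights.
The $r$-th weight $d_r$ of a linear code is the least size of the support of an $r$-dimensional subcode, so that $d_1$ is the minimum distance.
The sequence $d_1<d_2<\cdots$ is called the weight hierarchy.
It measures the information that is lost to an eavesdropper on the wire-tap channel of type~II \cite{Wei91}.

For one-point Hermitian codes the hierarchy is known.
After partial results in \cite{YKS94,Mun94,MunRam99}, it was completed by Barbero and Munuera \cite{BarMun00}, and it has since been obtained for decreasing norm-trace codes \cite{CLMS25}.

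Two-point codes can have better parameters than one-point codes \cite{Mat01}, but they are harder to analyze.
Homma and Kim determined their minimum distance in four papers, beginning with \cite{HomKim05} and ending with \cite{HomKim06}.
Shorter proofs are due to Beelen \cite{Bee07}, for a large range, and to Park \cite{Park10}.
Homma and Kim then determined $d_2$ for $q>4$ \cite{HomKim09}.
For the higher weights there are general lower bounds \cite{YKS94,Mun94,Lee15}, but to our knowledge the hierarchy has remained open.

In this paper we give a formula for $d_r$ that covers every $r$, every $q$ and every two-point divisor (Theorem~\ref{T:main}).
Table~\ref{Tab:intro} shows a particular case.
For $q=5$ there are, up to symmetry, three classes of two-point divisors of degree $23$, and their residue codes are of type $[124,110]$.
The last two codes in the table have the same minimum distance.
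One of them has the larger $d_2$, and the other has the larger $d_3$ and $d_6$.
Thus the higher weights need not single out a best divisor of a given degree.

\begin{table}[ht]
\centering
\caption{Weights of the $[124,110]$ codes $C_\Omega(D,G)$ over $\ff_{25}$}
\label{Tab:intro}
\begin{tabular}{lccccccc}
\toprule
$G$ & $d_1$ & $d_2$ & $d_3$ & $d_4$ & $d_5$ & $d_6$ & $d_7$\\
\midrule
$23P$    & 5 & 10 & 11 & 15 & 16 & 17 & 20\\
$26P-3Q$ & 8 & 11 & 12 & 15 & 16 & 17 & 20\\
$25P-2Q$ & 8 & 10 & 13 & 15 & 16 & 18 & 20\\
\bottomrule
\end{tabular}
\end{table}

The lower bounds use filtrations at both points.
Order bounds that mix steps at two points appear in \cite{Bee07,Park10}.
In \cite{DuuKir11} the steps at one point are used to sharpen the estimates for the steps at the other.
We apply such a comparison to the divisor of an arbitrary support.
All its steps are recorded by a permutation, of the kind introduced for Weierstrass pairs by Kim \cite{Kim94} and studied for line bundles as the transmission permutation \cite{Pfl26}.
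This reduces the problem to $q+1$ integers that are arranged in two different orders.
The main new step is Proposition~\ref{P:upper}, which identifies the extremal arrangements.
For the supports that attain the bounds we use lines and conics, as Park does for the minimum distance \cite{Park10}.

\section{Notation}

Let $X$ be the Hermitian curve over $\ff_{q^2}$, of genus $g=q(q-1)/2$, and put $m=q+1$.
The automorphism group is doubly transitive on the $q^3+1$ rational points.
We may therefore take as the two points the point at infinity $P$ and the origin $Q$.
They are exchanged by the automorphism $(x,y)\mapsto(x/y,1/y)$.
Let $D$ be the sum of the other $n=q^3-1$ rational points, and let $D_0\le D$ be the sum of the $q-1$ points with $x=0$.
We identify subsets of these points with divisors $0\le E\le D$.
With $H=mP$ and with $K$ a canonical divisor,
\begin{gather*}
(y)=mQ-mP,\qquad (x)=Q+D_0-qP,\\
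K\sim(q-2)H,\qquad D\sim(q^2-q+1)H-P-Q.
\end{gather*}
In particular $mQ\sim H$ and $D_0\sim H-P-Q$.
We refer to \cite{Sti09} for these facts and for the construction of codes.

For a divisor $A$, write $\ell(A)=\dim L(A)$ and $i(A)=\ell(K-A)$.
A two-point code is an evaluation code $C_L(D,G)$, or its dual $C_\Omega(D,G)$, with $G$ supported on $P$ and $Q$.
Equivalent divisors give codes with the same hierarchy, so we may assume that $G=K+C$ with
\begin{equation}\label{E:C}
C=cH-aP-bQ,\qquad c\in{\mathbb Z},\quad 0\le a,b\le q.
\end{equation}
The monomial basis of \cite{Park10} gives
\begin{equation}\label{E:dim}
\ell(C)=\sum_{j=0}^q\bigl(c+1-j-[j<a]-[j<b]\bigr)_+ .
\end{equation}
Here $N_+=\max\{N,0\}$, and a bracket is $1$ if its condition holds and $0$ otherwise.
Let $T(j)=j(j+1)/2$, so that $T(-1)=T(0)=0$.
For $0\le e\le q-2$ we put
\[
s_e=\ell(eH)=T(e+1),\qquad t_e=i(eH)=T(q-1-e).
\]

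\section{Weight hierarchies from a list of pairs}

For $C$ as in \eqref{E:C}, let $\Pi(C)$ be the set of all pairs $(s,t)$ in Table~\ref{Tab:pairs}, where $e$ runs through $0,1,\ldots,q-2$ and $f=c+e$.

\begin{table}[ht]
\centering
\caption{The pairs $(s,t)$ in $\Pi(C)$, with $f=c+e$}
\label{Tab:pairs}
\setlength{\tabcolsep}{3pt}
\begin{tabular}{@{}llll@{}}
\toprule
Type & Condition & $s$ & $t$\\
\midrule
1  & $f\ge0$ & $s_e$ & $t_e-(a-f)_+-(b-f)_+$\\
2a & $f\ge1$ & $s_e-(m-a)$ & $t_e-(b-f+1)_+$\\
2b & $f\ge1$ & $s_e-(m-b)$ & $t_e-(a-f+1)_+$\\
3  & $f\ge2$ & $s_e-(2m-a-b)$ & $t_e$\\
4  & $f\ge1$, $a=b=q$ & $s_e$ & $t_e-(q-f)_+$\\
\bottomrule
\end{tabular}
\end{table}

\begin{theorem}\label{T:main}
Let $C$ be as in \eqref{E:C}, with $\deg C\le n-4g+2$.
Put $k=\ell(K+C)$ and $\kappa=\ell(-C)$.
For $1\le r\le n-k$,
\[
d_r(C_\Omega(D,K+C))=k+r-\max\{t: s\ge\kappa+r\},
\]
and for $1\le r\le k$,
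\[
d_r(C_L(D,K+C))=n-k+r-\max\{s-\kappa: t\ge r\}.
\]
The maxima are taken over $(s,t)\in\Pi(C)$, and a maximum that is empty or negative is replaced by $0$.
\end{theorem}

The numbers $k$ and $\kappa=k-\deg C-g+1$ are given by \eqref{E:dim}.
The condition on the degree excludes no code.
Indeed, if $\deg C>n-4g+2$, choose $C^*\sim D-K-C$ of the form \eqref{E:C}.
The codes $C_L(D,K+C)$ and $C_\Omega(D,K+C)$ are equivalent to $C_\Omega(D,K+C^*)$ and $C_L(D,K+C^*)$, respectively \cite[Section 2.2]{Sti09}.
Since $6g\le q^3$, we have $\deg C^*\le 2g-1\le n-4g+2$, and the theorem applies to $C^*$.

The theorem rests on two propositions, which are proved in Sections~\ref{S:upper} and~\ref{S:supports}.

\begin{proposition}\label{P:upper}
Let $C$ be as in \eqref{E:C}, and let $E$ be an effective divisor whose support contains neither $P$ nor $Q$.
If $\ell(E-C)\ge1$ and $i(E-C)\ge1$, then there is a pair $(s,t)\in\Pi(C)$ with
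\[
\ell(E-C)\le s,\qquad i(E-C)\le t.
\]
\end{proposition}

\begin{proposition}\label{P:attain}
Let $\deg C\le n-4g+2$, and let $(s,t)\in\Pi(C)$ with $s,t\ge1$.
Then there is a divisor $0\le E\le D$ with
\[
\ell(E-C)\ge s,\qquad i(E-C)\ge t.
\]
\end{proposition}

\begin{IEEEproof}[Proof of Theorem~\ref{T:main}]
Since $\deg(K+C)<n$, the code $C_L(D,K+C)$ has dimension $k$.
For $0\le E\le D$, the words of this code that vanish on $E$ form a space of dimension $\rho(E)=i(E-C)$.
The words of the dual code with support in $E$ then form a space of dimension
\[
\sigma(E)=\deg E-k+\rho(E)=\ell(E-C)-\kappa,
\]
where the second equality is the Riemann--Roch theorem.
Adding a point to $E$ either lowers $\rho$ by one or raises $\sigma$ by one.
A set with $\sigma\ge r$ can therefore be shrunk to one with $\sigma=r$ without lowering $\rho$.
A set with $\rho\ge r$ can be enlarged to one with $\rho=r$ without lowering $\sigma$.
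Using $\deg E=k-\rho(E)+\sigma(E)$, we obtain
\begin{align*}
d_r(C_\Omega)&=\min\{\deg E:\sigma(E)\ge r\}\\
&=k+r-\max\{\rho(E):\sigma(E)\ge r\},\\
d_r(C_L)&=n-\max\{\deg E:\rho(E)\ge r\}\\
&=n-k+r-\max\{\sigma(E):\rho(E)\ge r\}.
\end{align*}
Both final maxima are at least $0$, as $E=D$ and $E=0$ show.
If one of them is positive, it is attained by a set with $\rho(E),\sigma(E)\ge1$.
By Proposition~\ref{P:upper} it is then at most the corresponding maximum over $\Pi(C)$.
Conversely, a positive maximum over $\Pi(C)$ comes from a pair with $s,t\ge1$, and Proposition~\ref{P:attain} gives the opposite inequality.
\end{IEEEproof}

The same list handles codes that use $P$ or $Q$ as a coordinate, such as the one-point codes of length $q^3$.
Such codes are defined, up to equivalence, by moving $K+C$ within its class away from the coordinates.

\begin{corollary}
Let $0\le S\le P+Q$ and $\deg C\le n-4g+2$.
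The formulas of Theorem~\ref{T:main} hold for the codes on $D+S$, with $n+\deg S$ in place of $n$ and with the union of the sets $\Pi(C-S')$, $0\le S'\le S$, in place of $\Pi(C)$.
\end{corollary}
\begin{IEEEproof}
A set of coordinates has the form $E+S'$ with $0\le E\le D$, and $(E+S')-C=E-(C-S')$.
Repeat the previous proof, applying the two propositions to each $C-S'$, written in the form \eqref{E:C}.
\end{IEEEproof}

For larger $\deg C$ we use $C^*\sim D+S-K-C$, which has degree at most $2g+1\le n-4g+2$.

\section{Levels along two orders}\label{S:levels}

Let $A$ be any divisor on $X$.
Consider the nonzero functions $h$ for which $(h)+A$ is effective outside $\{P,Q\}$.
Let $u(h)$ and $v(h)$ be the coefficients of $P$ and $Q$ in $(h)+A$.
By the Riemann--Roch theorem, $u(h)$ takes every integer value, and $u(h)+v(h)\le\deg A$.
Call $(u,v)$ a \emph{corner} of $A$ if $v$ is the largest value of $v(h)$ among the functions with $u(h)=u$.

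Suppose that $h$ attains the corner $(u,v)$ and that $h'$ has orders $(u',v)$ with $u'>u$.
Subtracting a multiple of $h'$ from $h$ would keep $u$ and increase $v$, which is impossible.
Hence $u$ is also the largest value of $u(h)$ among the functions with $v(h)=v$.
The converse follows in the same way, so the definition is symmetric in $P$ and $Q$.
The corners depend only on the class of $A$.

Multiplication by $y$ shows that the set of corners is invariant under translation by $(-m,m)$.
We call the $m$ orbits the \emph{nodes} of $A$.
The node $z$ of the corner $(u,v)$ has \emph{$P$-position} $u\bmod m$, \emph{$Q$-position} $v\bmod m$, and \emph{level}
\[
\eps(z)=\lfloor u/m\rfloor+\lfloor v/m\rfloor+1 .
\]
Its \emph{depth} is $-\eps(z)$, and we call a node positive or negative according to its level.
Each of the two positions takes every value $0,1,\ldots,q$ once.
This arranges the nodes in two orders, the $P$-order and the $Q$-order.

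\begin{lemma}\label{L:levels}
The following hold, also with $P$ and $Q$ exchanged.
\begin{enumerate}
\item $\ell(A)=\sum_z\eps(z)_+$ and $i(A)=\sum_z(-\eps(z))_+$.
\item For $0\le\alpha\le m$, adding $\alpha P$ to $A$ raises by one the levels of the last $\alpha$ nodes in the $P$-order. The other levels and the $Q$-order do not change.
\item If $z'$ is the successor of $z$ in the $P$-order, then $\eps(z')\ge\eps(z)-1$.
If $z$ is the last node and $z'$ the first, then $\eps(z')\ge\eps(z)$.
In both cases, equality implies that $z'$ comes after $z$ in the $Q$-order.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
Adding $\alpha P$ translates the corners by $(\alpha,0)$, which proves 2).
The dimension of $L(A)$ is the number of values of $u$ on its nonzero elements.
This is the number of corners with $u,v\ge0$, and a node $z$ contains $\eps(z)_+$ such corners.
Applying this to $A+jH$ for large $j$ gives $\sum_z\eps(z)=\deg A+1-g$, and the formula for $i(A)$ follows.

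For 3), let $(u,v)$ and $(u+1,v')$ be corners in $z$ and $z'$.
The function $x/y$ has order $1$ at $P$, order $-q$ at $Q$, and no other pole.
Hence $v'\ge v+1-m$.
It follows that $\lfloor v'/m\rfloor\ge\lfloor v/m\rfloor-1$, and that equality forces $v'\bmod m>v\bmod m$.
Finally, $\lfloor(u+1)/m\rfloor-\lfloor u/m\rfloor$ is $1$ if $z$ is the last node and $0$ otherwise.
With $P$ and $Q$ exchanged, use the function $x$.
\end{IEEEproof}

By 3), the levels fill an interval of integers.
Up to a shift they are the splitting type of $A$ under the map $y$, and the absence of gaps is a known property of plane curves; see \cite{LarVem24}.
We will need the two orders as well.

For the rest of this section assume that $\ell(A)\ge1$ and $i(A)\ge1$.
Then the levels $1$, $0$ and $-1$ all occur.
Let $\nu$ be the number of positive nodes and put $w=q-\nu$, so that there are $w+1$ nonpositive nodes.
We have $1\le\nu\le q-1$, no level exceeds $\nu$, and
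\begin{equation}\label{E:basic}
\ell(A)\le T(\nu),\qquad i(A)\le T(w).
\end{equation}
With $e=\nu-1$ these bounds are $s_e$ and $t_e$.
They express Max Noether's bound for plane curves \cite{Har86}.

Call a set $S$ of nonpositive nodes \emph{spare} if the set of depths of the remaining nonpositive nodes is empty or of the form $\{0,1,\ldots,j\}$.
In that case
\begin{equation}\label{E:spare}
i(A)\le T(w-|S|)-\sum_{z\in S}\eps(z).
\end{equation}
We refer to the lowest level of all nodes as the \emph{bottom}.
The set $S$ is spare whenever each level in $S$, other than the bottom, also occurs outside $S$.

\begin{lemma}\label{L:repeat}
Let $I$ and $J$ be nonempty final segments of the $P$-order and the $Q$-order, respectively.
Let $Z$ be one of $I$, $J$, $I\cup J$, and let $\lambda$ be the lowest level in $Z$.
If $\lambda$ is not the bottom, then some node outside $Z$ has level $\lambda$.
If $\lambda\le0$, then
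\begin{equation}\label{E:one}
i(A)\le T(w)-(w+\lambda)_+ .
\end{equation}
\end{lemma}
\begin{IEEEproof}
By symmetry assume $I\subseteq Z$.
Suppose that $\lambda$ is not the bottom, and let $z$ be the first node in the $P$-order with $\eps(z)<\lambda$.
Then $z\notin Z$.
If $z$ had $P$-position $0$, the last node, which lies in $Z$, would have level at most $\eps(z)<\lambda$.
So $z$ has a predecessor, of level at least $\lambda$.
By Lemma~\ref{L:levels}, the predecessor has level exactly $\lambda$ and precedes $z$ in both orders.
It therefore lies outside $Z$.

If $\lambda\le0$, it follows that any single node of level $\lambda$ in $Z$ is spare.
Then \eqref{E:spare} gives $i(A)\le T(w)-w-\lambda$, and with \eqref{E:basic} we obtain \eqref{E:one}.
\end{IEEEproof}

\section{Bounds for an arbitrary support}\label{S:upper}

Let $C$ and $E$ be as in Proposition~\ref{P:upper}, and put $A=E-C$.
Let $I$ be the set of the $m-a$ nodes of $A$ with $P$-position at least $a$.
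Let $J$ be the set of the $m-b$ nodes with $Q$-position at least $b$.
Put
\[
\delta_P=c-1+q-a,\qquad \delta_Q=c-1+q-b.
\]
The assumption that $E$ avoids $P$ and $Q$ is used through the next lemma.

\begin{lemma}\label{L:depth}
The following hold, and 1) and 2) also hold with $(P,a,I)$ and $(Q,b,J)$ exchanged.
\begin{enumerate}
\item The node with $P$-position $a$ has level at least $1-c$.
\item Every node in $I$ has depth at most $\delta_P$. If equality holds, the node has $P$-position $q$ and lies in $J$.
\item If $z_1\in I$ and $z_2\in J$ are distinct, their depths have sum at most $\delta_P+\delta_Q-1$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
We have $A=E+(a-cm)P+bQ$.
For $0\le j\le q-a$, the function $h=(x/y)^j$ has
\[
u(h)=a+j-cm,\qquad v(h)=b+j-jm.
\]
So the node with $P$-position $a+j$ has level at least $1-c-j$, and equality forces its $Q$-position to be at least $b+j$.
This proves 1) and 2).

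If 3) fails, then $z_1$ and $z_2$ have depths $\delta_P$ and $\delta_Q$.
By 2), both lie in $I\cap J$, and hence $\delta_P=\delta_Q$.
Then both have $P$-position $q$, a contradiction.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Proposition~\ref{P:upper}]
There are three cases.
In each of them we take $\nu$ and $w=q-\nu$ from a specified divisor, and we put $e=\nu-1$ and $f=c+e$.
Note that
\begin{equation}\label{E:ident}
w-\delta_P=a-f,\qquad w-\delta_Q=b-f.
\end{equation}

\emph{Case 1: Neither $I$ nor $J$ contains a negative node.}
Take $\nu$ from
\[
A'=A+(m-a)P+(m-b)Q\sim E-(c-2)H.
\]
Only nonnegative levels are raised, so $i(A')=i(A)$ and $\ell(A')=\ell(A)+2m-a-b$.
By Lemma~\ref{L:depth}, applied with $(c-2)H$ in place of $C$, some level of $A'$ is at least $3-c$.
Thus $\nu\ge3-c$, that is, $f\ge2$.
Now \eqref{E:basic} for $A'$ gives a pair of type~3.

\emph{Case 2: Exactly one of $I$ and $J$ contains a negative node.}
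By symmetry let it be $J$.
Take $\nu$ from
\[
A'=A+(m-a)P=E-((c-1)H-bQ).
\]
Then $i(A')=i(A)$ and $\ell(A')=\ell(A)+m-a$.
Lemma~\ref{L:depth} applied to $A'$ gives $\nu\ge2-c$, that is, $f\ge1$.
The set $J$ is still a final segment of the $Q$-order for $A'$.
A lowest node of $J$ is negative, so it is not in $I$ and its level is the same for $A$ and $A'$.
By Lemma~\ref{L:depth} its depth is at most $\delta_Q-1$.
From \eqref{E:basic}, \eqref{E:one} and \eqref{E:ident} we get
\[
\ell(A)\le s_e-(m-a),\qquad i(A)\le t_e-(b-f+1)_+ .
\]
This is a pair of type~2a.

\emph{Case 3: Both $I$ and $J$ contain a negative node.}
Take $\nu$ from $A$.
Then $\ell(A)\le s_e$, and $\nu\ge1-c$ gives $f\ge0$.
Applying \eqref{E:one} to $I$ and to $J$ yields
\begin{equation}\label{E:singles}
i(A)\le t_e-(a-f)_+,\qquad i(A)\le t_e-(b-f)_+ .
\end{equation}
If $a=b=q$, the only node of $I$ is negative and has level at least $1-c$.
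Then $f\ge c\ge2$, and \eqref{E:singles} gives a pair of type~4.
By symmetry we may from now on assume $a<q$, so that $|I|\ge2$.

Suppose that there is a spare set $\{z_1,z_2\}$ of two distinct nodes, one in $I$ and the other in $J$.
By \eqref{E:spare}, Lemma~\ref{L:depth} and \eqref{E:ident},
\begin{align*}
i(A)&\le T(w-2)+\delta_P+\delta_Q-1\\
&=t_e-(a-f)-(b-f).
\end{align*}
Together with \eqref{E:singles}, this gives a pair of type~1.
We find such a set in (i)--(iii) below, and we treat the remaining situation directly in (iv).
Let $\lambda_I,\lambda_J<0$ be the lowest levels in $I$ and in $J$.

(i) If $\lambda_I\ne\lambda_J$, choose $z_1\in I$ and $z_2\in J$ with these levels.
By Lemma~\ref{L:repeat}, each of the two levels is the bottom or occurs on a further node.
So $\{z_1,z_2\}$ is spare.

(ii) If $\lambda_I=\lambda_J=\lambda$ and at least two nodes of $I\cup J$ have level $\lambda$, we can choose distinct $z_1\in I$ and $z_2\in J$ of that level.
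They form a spare set by Lemma~\ref{L:repeat} for $Z=I\cup J$.

Otherwise $I\cup J$ has a unique lowest node $z_1$, of level $\lambda<0$, and $z_1\in I\cap J$.
Let $z_2$ be lowest among the other nodes of $I\cup J$, and let $\mu>\lambda$ be its level.

(iii) Let $\mu\le0$.
We show that $\{z_1,z_2\}$ is spare.
Let $z$ be the first node in the $P$-order with $\eps(z)<\mu$.

If $z=z_1$, then all nodes of level below $\mu$ lie in $I$, so $z_1$ is the only one.
After $z_1$ is removed, $\mu$ is the lowest remaining level, and removing $z_2$ as well leaves no gap.

If $z\ne z_1$, then $z\notin I\cup J$.
Assume that $z$ has $P$-position $0$.
The last node in the $P$-order lies in $I$ and has level at most $\eps(z)<\mu$, so it is $z_1$.
The predecessor of $z_1$ lies in $I$, because $|I|\ge2$.
Its level is at least $\mu$ and at most $\lambda+1$.
Hence $\mu=\lambda+1$ and $\eps(z)=\eps(z_1)$.
By the case of equality in Lemma~\ref{L:levels}, $z$ comes after $z_1$ in the $Q$-order.
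This puts $z$ in $J$, a contradiction.

So $z$ has a predecessor in the $P$-order.
It has level $\mu$ and precedes $z$ in both orders, and thus it lies outside $I\cup J$.
By Lemma~\ref{L:repeat}, the level $\lambda$ is the bottom or also occurs outside $I\cup J$.
Therefore $\{z_1,z_2\}$ is spare.

(iv) Let $\mu>0$.
A predecessor of $z_1$, in either order, has level at most $\lambda+1\le0$ and so is not in $I\cup J$.
Hence $z_1$ has $P$-position $a$ and $Q$-position $b$.
Adding $(q-a)P+(q-b)Q$ to $A$ then raises only the positive nodes of $I\cup J$, and it does not change $\nu$.
By \eqref{E:basic} for this divisor, and since $a<q$,
\[
\ell(A)\le s_e-(q-a)-(q-b)\le s_e-(m-b).
\]
By Lemma~\ref{L:depth}, we have $1\le-\lambda\le c-1\le\delta_P-1$.
Thus $f\ge2$, and \eqref{E:one} gives $i(A)\le t_e-(a-f+1)_+$.
This is a pair of type~2b.
\end{IEEEproof}

The proof uses no property of the curve beyond the poles of $x$ and $y$ and their orders at $P$ and $Q$.
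Proposition~\ref{P:upper} therefore holds, with $q=m-1$, on every smooth plane curve of degree $m\ge3$ with two rational points of total inflection.

\section{Explicit supports}\label{S:supports}

Call a divisor class \emph{free} if it contains $fH-\alpha P-\beta Q$ with $0\le\alpha,\beta\le\min\{f,q\}$.
Every two-point class of degree at least $2g$ is free.
Indeed, if $0\le\alpha,\beta\le q$ and $\max\{\alpha,\beta\}>f$, then $f\le q-1$ and the degree is at most $fq-1<2g$.
The construction in the next lemma follows \cite{Park10}.
We include a choice of the lines and conics for which their points in $D$ are distinct.

\begin{lemma}\label{L:free}
Every free class $B$ of degree at most $n-2g$ contains a divisor $E$ with $0\le E\le D$.
\end{lemma}
\begin{IEEEproof}
If $\deg B>n/2$, then $D-B$ is free and we pass to the complement.
So let $\deg B\le n/2$, and by symmetry let $\beta\le\alpha$.
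Using $qH\sim m(H-P)$, write
\[
B\sim\beta(H-P-Q)+jH+N(H-P),
\]
with $0\le j\le q-1$ and $N\ge0$.
We take $D_0$ if $\beta$ is odd, together with $u=\lfloor\beta/2\rfloor$ conics, $j$ horizontal lines and $N$ vertical lines.

\emph{Conics.}
Let $\zeta\in\ff_{q^2}$ have order $q+1$.
For $1\le l\le u$, put $\gamma=\zeta^l/(1+\zeta)$.
On the conic $y=\gamma x^2$,
\[
y^q+y-x^{q+1}=\gamma^qx^2(x^{q-1}-\zeta^{l-1})(x^{q-1}-\zeta^l).
\]
So the conic contains $2(q-1)$ points of $D-D_0$, and their sum is equivalent to $2(H-P-Q)$.
Different conics have no common point in $D$.
All these points satisfy
\[
x^{q-1}\in\{1,\zeta,\ldots,\zeta^u\},\qquad y^{q-1}\in\{\zeta,\zeta^{-1}\}.
\]

\emph{Horizontal lines.}
For $\tau\in\ff_q^*$ there are $q$ lines $y=\eta$ with $\eta^q+\eta=\tau$.
Each contains $q+1$ points of $D-D_0$, with $x^{q+1}=\tau$ and with sum equivalent to $H$.
Since $\tau=\eta(1+\eta^{q-1})$, at most two of these lines meet the conics in $D$.
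The $j$ lines can thus be taken from any $v$ values of $\tau$, where
\[
v=\begin{cases}
0,& j=0,\\
2,& j=q-1\text{ and }u\ge1,\\
1,&\text{otherwise.}
\end{cases}
\]
Here we use that $v=2$ implies $q\ge3$: for $q=2$ it would give $\deg B\ge5>n/2$.

\emph{Vertical lines.}
A line $x=\xi$ with $\xi\in\ff_{q^2}^*$ contains $q$ points of $D-D_0$, with sum equivalent to $H-P$.
There are $(q-u)(q-1)$ values $\xi$ with $\xi^{q-1}\notin\{1,\zeta,\ldots,\zeta^u\}$.
Choose the $v$ values of $\tau$ that occur least often as $\xi^{q+1}$ among them.
Then at least $(q-u)(q-1-v)$ vertical lines avoid all points chosen so far.

It remains to show that $N\le(q-u)(q-1-v)$.
If not, then $\deg B-n/2\ge\Phi(u)$, where
\begin{multline*}
\Phi(u)=2u(q-1)+j(q+1)\\+q\bigl((q-u)(q-1-v)+1\bigr)-n/2.
\end{multline*}
For fixed $j$ and $v$ this is linear in $u$.
We have $0\le u\le q/2$, with $u\ge1$ if $v=2$, so it suffices to check the endpoints.
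In all three cases
\[
2\Phi(q/2)=(1-v)q^2+2j(q+1)+1>0.
\]
At the other endpoint,
\begin{align*}
2\Phi(0)&=q(q^2-2q+2)+1&&\text{if }v=0,\\
2\Phi(0)&\ge q(q-2)^2+3&&\text{if }v=1,\\
2\Phi(1)&=(q-2)^3+3&&\text{if }v=2.
\end{align*}
So $\Phi(u)>0$, which contradicts $\deg B\le n/2$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Proposition~\ref{P:attain}]
For the types 1, 2a and 3, take the free classes
\begin{align*}
B_1&=fH-\min\{a,f\}P-\min\{b,f\}Q,\\
B_{2a}&=(f-1)H-\min\{b,f-1\}Q,\\
B_3&=(f-2)H.
\end{align*}
Type 2b is symmetric to type 2a.
We have
\begin{align*}
B_1-C&\sim eH+(a-f)_+P+(b-f)_+Q,\\
B_{2a}-C&\sim eH-(m-a)P+(b-f+1)_+Q,\\
B_3-C&\sim eH-(m-a)P-(m-b)Q.
\end{align*}
Adding a point to a divisor does not lower $\ell$, and it lowers $i$ by at most one.
Subtracting a point does not lower $i$, and it lowers $\ell$ by at most one.
Hence in each case $\ell(B-C)\ge s$ and $i(B-C)\ge t$.
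As $t\ge1$, we have $\deg(B-C)\le2g-2$ and so $\deg B\le n-2g$.
Lemma~\ref{L:free} provides $E\sim B$.

For $f\ge q$, the pair of type 4 equals the pair of type 1.
Let $a=b=q$ and $1\le f\le q-1$, and choose $F\le D_0$ with $f-1$ points.
For a point $(0,\eta)$ in $F$, the line $y=x+\eta$ meets $X$ in that point and in the $q$ rational points with $x^{-q}+x^{-1}=1$.
The lines are parallel, so the latter points form a set $E\le D$ with $E\sim(f-1)H-F$.
Since $C\sim(c-1)H-D_0$,
\[
E-C\sim eH+(D_0-F),
\]
where $D_0-F$ is effective of degree $q-f$.
Thus $\ell(E-C)\ge s_e$ and $i(E-C)\ge t_e-(q-f)$.
\end{IEEEproof}

\section{Examples}

\begin{example}
Let $\deg C\ge0$ and $C\not\sim0$, so that $\kappa=0$, $c\ge1$ and $k=\deg C+g-1$.
For $r=1$, the pair of type 1 with $e=0$ contributes the value
\[
\deg C+(a-c)_++(b-c)_+
\]
to the first formula of Theorem~\ref{T:main}.
For $a=b=q$, the pair of type 4 contributes $\deg C+(q-c)_+$.
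These are the expressions for the minimum distance in \cite[Theorem 3.3]{Park10}.
\end{example}

\begin{example}
Table~\ref{Tab:25} lists the maximal pairs in $\Pi(C)$ for four divisors with $q=5$.
The first three have $k=14$ and $\kappa=0$, and they give the rows of Table~\ref{Tab:intro}.
For $C=2H-5P-2Q$, the weight $d_2=10$ comes from the pair $(2,6)$ of type~2a.
It is attained on the ten points other than $Q$ of two lines through $Q$.
The second formula of Theorem~\ref{T:main} shows that the dual $[124,14]$ code has the weights
\[
101,\ 106,\ 108,\ 111,\ 113,\ 114,\ 116,
\]
followed by $d_r=110+r$ for $r\ge8$.

The last divisor has $k=11$ and $\kappa=0$.
Its residue code has the weights $5,9,10,12,14,15,17$ for $r\le7$.
Here $d_4$ comes from a pair of type~3, and the other weights with $r\le6$ come from pairs of type~4.
None of the types can therefore be omitted from Table~\ref{Tab:pairs}.
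\end{example}

\begin{table}[ht]
\centering
\caption{Maximal pairs in $\Pi(C)$ with $s,t\ge1$, over $\ff_{25}$}
\label{Tab:25}
\begin{tabular}{@{}ll@{}}
\toprule
$C$ & $(s,t)$\\
\midrule
$H-P$      & $(1,10),\ (3,6),\ (6,3),\ (10,1)$\\
$2H-4P-3Q$ & $(1,7),\ (3,5),\ (6,3),\ (10,1)$\\
$2H-5P-2Q$ & $(1,7),\ (2,6),\ (3,4),\ (5,3),\ (6,2),\ (10,1)$\\
$2H-5P-5Q$ & $(1,7),\ (3,4),\ (4,3),\ (6,2),\ (10,1)$\\
\bottomrule
\end{tabular}
\end{table}

\end{document}
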